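\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\parskip=\medskipamount
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\bd}{{\dot\beta}}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Extended supergravity from the Volkov-Soroka theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when the $\cN$-extended Volkov-Soroka action in four dimensions has a second local supersymmetry, one that leaves the Goldstini inert. The action may contain arbitrary gravitino masses, Yang-Mills fields, and Pauli, torsion and four-fermion couplings. A single such supersymmetry of the usual type is shown to force the theory to be pure $\cN=1$ or $\cN=2$ supergravity. If the supersymmetry parameter may depend on the fields, a new case appears. The $\mathsf O(\cN)$-invariant theory has a second supersymmetry precisely when $\cN\le3$ and its couplings take special values, and for $\cN=3$ it has exactly two. Wherever the vector field strengths are non-degenerate, this model is $\cN=3$ supergravity in a gauge where the spin-$\frac12$ field vanishes. Thus $\cN=3$ supergravity is there a special case of the Volkov-Soroka theory, although the latter has no spin-$\frac12$ matter.
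\end{abstract}
\end{titlepage}

\section{Introduction}

In 1973 Volkov and Soroka gauged the $\cN$-extended super-Poincar\'e group \cite{VS,VS2}. Their theory describes a vierbein, a Lorentz connection, $\cN$ gravitini and Yang-Mills fields, together with Goldstone fields for translations and supersymmetry. Its local supersymmetry shifts the Goldstini and holds for all couplings. It is therefore different from the symmetry of supergravity, which was found three years later \cite{FvNF,DZ}; see \cite{BMST} for a comparison.

Kuzenko \cite{K} showed that the $\cN=1$ action without mass and cosmological terms has a second local supersymmetry, which leaves the Goldstino inert and turns into that of \cite{DZ} in the unitary gauge. The construction was carried over to three dimensions by Kuzenko and Stirling \cite{KS}. Stirling \cite{Stirling} extended it to all $\cN$ in three dimensions, and added the cosmological term for $\cN=1$ in four. These papers give sufficient conditions for a second supersymmetry. To our knowledge, neither the converse nor the four-dimensional case $\cN>1$ has been treated in this approach.

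In this paper we address both problems. We write down an action $S_\cN(m)$ for every $\cN$, with one real parameter $m$, and compute its variation to all orders in the fermions. It has $\cN$ second supersymmetries for $\cN=1,2$. For $\cN=3$ it has two, whose parameters are polynomial in the vector field strengths. We then prove two converse statements, formulated precisely in section \ref{s4}.
\begin{itemize}
\item For any gauge algebra and any couplings, one second supersymmetry with a field-independent parameter forces the action to be $S_1(m)$ or $S_2(m)$.
\item If field-dependent parameters are allowed, the only $\mathsf O(\cN)$-invariant actions with a second supersymmetry are $S_1(m)$, $S_2(m)$ and $S_3(m)$.
\end{itemize}
Finally, we identify $S_3(m)$ with a gauge-fixed form of $\cN=3$ supergravity \cite{F,FSZ,FD}.

Some comments on earlier work are in order. In the unitary gauge, $S_1$ and $S_2$ are the known supergravity actions \cite{DZ,Townsend,FvN,FD}. Their invariance is not new, and here it is a by-product of a general formula. The closest predecessors of our converse statements are the uniqueness theorems of Boulanger and Esole \cite{BE} and of Boulanger, Julia and Traina \cite{BJT}; see also \cite{MR} for an argument based on amplitudes. These theorems concern deformations of a free theory in which every gravitino is a gauge field, and they require all its gauge symmetries to survive. In the Volkov-Soroka theory the gravitini are in general massive, and we ask for one supersymmetry only. According to \cite{BJT}, three gravitini require a spin-$\frac12$ field. Our $\cN=3$ model does not contradict this, since its second supersymmetries vanish when the field strengths do.

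\section{The extended Volkov-Soroka action}\label{s2}

This section recalls the construction of \cite{VS,VS2}, as presented in \cite{K}, and introduces the actions to be studied. Our conventions are given in the appendix. Wedge products are understood, $(\chi\chi')=\chi^\al\chi'_\al$, and $\simeq$ denotes equality up to an exact form.

The gauge fields are $e^{\al\ad}$, $\psi_i^\al$ with $i=1,\dots,\cN$, the Lorentz connection $\Omega$, and vector fields $V^A$. The latter take values in a Lie algebra $\mathfrak g$ with a positive invariant metric $\delta^{AB}$. This algebra acts on the gravitini by anti-Hermitian matrices $t_A$. The action need not be faithful, and $\mathfrak g$ may be zero. With the Goldstone fields $X^{\al\ad}$ and $\Theta_i^\al$ one forms
\begin{subequations}\label{dress}
\begin{align}
\Psi_i^\al&=\psi_i^\al+\cD\Theta_i^\al~,\\
E^{\al\ad}&=e^{\al\ad}+\cD X^{\al\ad}+\Theta_i^\al\big(\bar\psi^{i\ad}+\hf\cD\bar\Theta^{i\ad}\big)+\bar\Theta^{i\ad}\big(\psi_i^\al+\hf\cD\Theta_i^\al\big)~.
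\end{align}
\end{subequations}
These one-forms are invariant under the local translations $\delta X=a$, $\delta e=-\cD a$, and under the first supersymmetry
\begin{equation}
\delta\Theta_i=\xi_i~,\quad \delta\psi_i=-\cD\xi_i~,\quad
\delta X=\hf(\xi_i\bar\Theta^i+\bar\xi^i\Theta_i)~,\quad
\delta e=-\xi_i\bar\psi^i-\bar\xi^i\psi_i~.
\end{equation}
Hence one may impose the unitary gauge $X=\Theta=0$. The vierbein $E$ is taken to be invertible.

The relations \eqref{dress} can be solved locally for $\psi$ and $e$. It follows that any transformation of $E$, $\Psi$, $\Omega$ and $V$ lifts uniquely to a transformation of the elementary fields with $\delta X=\delta\Theta=0$. We may therefore work with $E$ and $\Psi$ throughout.

We need the composite forms
\begin{gather}
\TT^{\al\ad}=\cD E^{\al\ad}-\Psi_i^\al\bar\Psi^{i\ad}~,\qquad
\Pi^i_\al=\bar\Psi^{i\ad}E_{\al\ad}~,\qquad B_{ij}=(\Psi_i\Psi_j)=-B_{ji}~,\nonumber\\
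b^A=\hf P^{Aij}B_{ij}~,\qquad \FF^A=F^A+b^A+\bar b^A=\FF^A_++\FF^A_-~.
\end{gather}
Here $F^A$ is the Yang-Mills field strength and $P^A$ are constant antisymmetric matrices. The self-dual and anti-self-dual parts of $\FF$ are written as $\FF_+=f_{\al\be}\Sigma^{\al\be}$ and $\FF_-=\bar f_{\ad\bd}\bar\Sigma^{\ad\bd}$, with $\Sigma^{\al\be}=E^{\al\ad}E^\be{}_\ad$. The general action is
\begin{align}
S={}&\int{\rm Im}\Big\{L_0+L_V+M^{ij}\Psi_i^\al\Psi_j^\be\Sigma_{\al\be}-\tfrac14\lambda\,\Sigma^{\al\be}\Sigma_{\al\be}+Q^{Aij}\FF^A_+B_{ij}\Big\}\nonumber\\
&+\int\big(L_\TT+W\big)~,\label{action}
\end{align}
where
\begin{equation}
L_0=\hf R_{\al\be}\Sigma^{\al\be}-\Pi^i_\al\cD\Psi_i^\al~,\qquad
L_V=\hf\FF^A_+\FF^A_+-\FF^Ab^A+\hf b^Ab^A~.
\end{equation}
Its ingredients are as follows.
\begin{itemize}
\item $L_0$ gives the Einstein-Hilbert and Rarita-Schwinger terms.\footnote{Any definite gravitino kinetic matrix is brought to this form by a linear redefinition of $\Psi$ and, if necessary, by $E\to-E$. In particular, the value of the coefficient $c\neq0$ in \cite{K} is immaterial.}
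\item $M$ is a complex symmetric mass matrix, and the real constant $\lambda$ is positive for anti-de Sitter space.
\item $L_V$ contains the Yang-Mills term. The complex antisymmetric matrices $P^A$ and $Q^A$ describe the two Pauli couplings $F_-B$ and $F_+B$.
\item $L_\TT$ is any real derivative-free invariant of the form $\TT\TT+\TT\Psi\bar\Psi$. Up to quartic terms, this includes the Holst term \cite{Holst}.
\item $W$ is any real derivative-free invariant four-form of fourth order in $\Psi$ and $\bar\Psi$. It may involve the inverse vierbein.
\end{itemize}
All couplings are $\mathfrak g$-invariant.

Varying the Lorentz connection in $L_0$ gives
\begin{equation}\label{omega}
\delta_\Omega L_0\simeq\delta\Omega_{\al\be}\,\TT^{\al\ad}E^\be{}_\ad~.
\end{equation}
Let $\Omega_0(E,\Psi)$ be the unique solution of $\TT=0$. Then $S$ is an algebraic quadratic functional of $\Omega-\Omega_0$. We assume that its quadratic part $\mathfrak q$ is non-degenerate, as it is for $L_\TT=0$. Completing the square gives
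\begin{equation}
S=\hat S[E,\Psi,V]+\int\mathfrak q(\Omega-\Omega_*)~,
\end{equation}
where $\Omega_*-\Omega_0$ is bilinear in the gravitini. The functional $\hat S$ has the form \eqref{action} with $\Omega=\Omega_0$, $L_\TT=0$ and a modified $W$. From now on $W$ denotes this modified term.

A symmetry of $S$ gives one of $\hat S$ upon setting $\Omega=\Omega_*$. Conversely, a symmetry of $\hat S$ extends to $S$ if the frame components of $|\det E|^{1/2}(\Omega-\Omega_*)$ are declared inert. It thus suffices to study $\hat S$.

It is convenient to use a chiral Lagrangian, an idea due in supergravity to Jacobson \cite{Jacobson}; see \cite{TS,Tsuda} for $\cN=2,3$. Expanding $\rd(E_{\al\ad}\cD E^{\al\ad})$ and $\rd(\Psi_i\Pi^i)$ gives the first of the identities
\begin{equation}
L_0+\bar L_0\simeq\hf\TT^{\al\ad}\TT_{\al\ad}-\hf B_{ij}\bar B^{ij}~,\qquad
L_V+\bar L_V=\hf F^AF^A-b^A\bar b^A~,
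\end{equation}
and the second is algebraic. Consequently $\ri\hat S=\int(\cL+\cL_Q+\ri W)$, where
\begin{subequations}\label{chiral}
\begin{align}
\cL={}&L_0+\hf M^{ij}\Psi_i^\al\Psi_j^\be\Sigma_{\al\be}-\hf\bar M_{ij}\bar\Psi^{i\ad}\bar\Psi^{j\bd}\bar\Sigma_{\ad\bd}-\tfrac14\lambda\Sigma^{\al\be}\Sigma_{\al\be}\nonumber\\
&-\bar L_V+\tfrac14H_{ij}\bar B^{ij}~,\\
\cL_Q={}&\hf Q^{Aij}\FF_+^AB_{ij}-\hf\bar Q^A_{ij}\FF^A_-\bar B^{ij}~,\qquad
H_{ij}:=B_{ij}-b^A\bar P^A_{ij}~.
\end{align}
\end{subequations}
By \eqref{omega}, the variation of $\Omega_0$ may be ignored when $\cL$ is varied. This is the 1.5 formalism \cite{TvN,CW}.

\section{Second local supersymmetry}\label{s3}

Let $T^A$ be a basis of real antisymmetric $\cN\times\cN$ matrices such that $T^A_{ij}T^A_{kl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$, and write $f^{ij}=f^AT^A_{ij}$. For real $m$, we define $S_\cN(m)$ to be the action \eqref{action} with
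\begin{equation}\label{special}
M=m{\bf 1}~,\quad P^A=T^A~,\quad t_A=-mT^A~,\quad\lambda=m^2~,\quad Q=L_\TT=W=0~.
\end{equation}
The gauge algebra is $\mathfrak{so}(\cN)$ for $m\ne0$ and is abelian for $m=0$.

For arbitrary couplings, consider the transformation
\begin{subequations}\label{susy}
\begin{gather}
\delta\Psi_i=\cD\e_i~,\qquad\delta\bar\Psi^i=\zeta^i~,\qquad
\delta E^{\al\ad}=\e_i^\al\bar\Psi^{i\ad}~,\qquad\delta V^A=-\be^A~,\\
\zeta^i_\ad:=\e_j^\al\big(M^{ij}E_{\al\ad}-2P^{Aij}\bar f^A_{\ad\bd}E_\al{}^\bd\big)~,\qquad
\be^A:=P^{Aij}(\e_i\Psi_j)~.
\end{gather}
\end{subequations}
The Goldstone fields are inert, and $\Omega$, $e$ and $\psi$ transform as explained in section \ref{s2}. The real transformation is the sum of \eqref{susy} and its conjugate. Since the action is real, it is enough to compute the variation under \eqref{susy}. We will prove that
\begin{equation}\label{main}
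\ri\,\delta S_\cN=-2\int\big(\e_i^\al f^{jk}_{\al\be}+\e_j^\al f^{ki}_{\al\be}+\e_k^\al f^{ij}_{\al\be}\big)\,\bar\Psi^{i\ad}\bar f^{jk}_{\ad\bd}\,\Xi^{\be\bd}
\end{equation}
exactly, where the three-forms $\Xi^{\be\bd}$ are defined in \eqref{Xi}.

The expression in parentheses is totally antisymmetric in $i,j,k$. Thus $S_1$ and $S_2$ are invariant for arbitrary $\e_i$.

For $\cN=3$ we set $f^{jk}=\ve^{jkl}f_l$, and regard $(f_l)^\al{}_\be$ as traceless $2\times2$ matrices. Then
\begin{equation}\label{three}
\ri\,\delta S_3=-4\int\e_l^\al f_{l\,\al\be}\;\bar\Psi^{i\ad}\bar f_{i\,\ad\bd}\,\Xi^{\be\bd}~,
\end{equation}
which vanishes if $f_l\e_l=0$. The square of a traceless $2\times2$ matrix is a multiple of the identity, so $f_lf_l=\Delta{\bf 1}$ with $\Delta=-\sum_l\det f_l$. The condition is therefore solved by
\begin{equation}\label{param}
\e_i=\Delta\,\eta_i-f_if_j\eta_j~,
\end{equation}
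with unconstrained spinors $\eta_i(x)$. This is a local gauge symmetry of $S_3$, valid off shell. Where $\Delta\neq0$, the map \eqref{param} is $\Delta$ times a projector of rank four. It describes two spinor parameters.

We now derive \eqref{main}. The couplings are kept general, since this will be needed in section \ref{s4}. Put $u^A=P^{Aij}(\e_i\cD\Psi_j)$. On the surface $\TT=0$ we have
\begin{gather}
\delta\Sigma_{\al\be}=2\e_{i(\al}\Pi^i_{\be)}~,\qquad\cD\Sigma_{\al\be}=2\Psi_{i(\al}\Pi^i_{\be)}~,\nonumber\\
\delta\FF^A=u^A+\delta\bar b^A~,\qquad\delta\bar b^A=\bar P^A_{ij}(\bar\Psi^i\zeta^j)~.
\end{gather}
The identities of the appendix give
\begin{subequations}\label{zeta}
\begin{align}
\zeta^{i\ad}E_{\al\ad}&=M^{ij}\Sigma_{\al\be}\e_j^\be-P^{Aij}\FF^A_-\e_{j\al}~,\\
\bar\Sigma_{\ad\bd}\zeta^{i\bd}&=\e_j^\al\big(3M^{ij}\Xi_{\al\ad}+2P^{Aij}\bar f^A_{\ad\bd}\Xi_\al{}^\bd\big)~,\\
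\FF^A_+\zeta^i_\ad&=2\e_j^\al f^A_{\al\be}\big(M^{ij}\Xi^\be{}_\ad-2P^{Bij}\bar f^B_{\ad\bd}\Xi^{\be\bd}\big)~.
\end{align}
\end{subequations}

In the variation of $L_0$, the term $R_{\al\be}\e_i^\al\Pi^{i\be}$ coming from $\delta\Sigma$ cancels the Lorentz curvature in $\cD\cD\e$. What remains is
\begin{subequations}\label{pieces}
\begin{align}
\delta L_0={}&-\bar B^{ij}(\e_i\cD\Psi_j)-M^{ij}\Sigma_{\al\be}\e_i^\al\cD\Psi_j^\be+\FF^A_-u^A\nonumber\\
&+F^A\big((t_A\e)_i\Pi^i\big)-\be^A\big((t_A\Psi)_i\Pi^i\big)~.
\end{align}
The mass and cosmological terms give
\begin{align}
\delta\big(\hf M^{ij}\Psi_i^\al\Psi_j^\be\Sigma_{\al\be}\big)\simeq{}&M^{ij}\Sigma_{\al\be}\e_i^\al\cD\Psi_j^\be+M^{ij}B_{jk}(\e_i\Pi^k)\nonumber\\
&+M^{ij}\big[(\e_i\Psi_k)-(\e_k\Psi_i)\big](\Psi_j\Pi^k)~,\\
\delta\big(-\hf\bar M_{ij}\bar\Psi^{i\ad}\bar\Psi^{j\bd}\bar\Sigma_{\ad\bd}\big)={}&-\bar M_{ij}\bar\Psi^{i\ad}\bar\Sigma_{\ad\bd}\zeta^{j\bd}-\bar M_{jk}\bar B^{ji}(\e_i\Pi^k)~,\\
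\delta\big(-\tfrac14\lambda\Sigma^{\al\be}\Sigma_{\al\be}\big)={}&3\lambda\,\e_i^\al\bar\Psi^{i\ad}\Xi_{\al\ad}~.
\end{align}
For the vector fields, the dependence of the duality projection on $E$ is taken into account by $\FF_-\delta\FF_-=\FF_-(\delta\FF-f_{\al\be}\delta\Sigma^{\al\be})$. The last two terms of $\cL$ then give
\begin{align}
\delta(-\bar L_V)&=(\bar b^A-\FF^A_-)u^A+\FF^A_+\bar P^A_{ij}(\bar\Psi^i\zeta^j)-4\e_i^\al\bar\Psi^{i\ad}f^A_{\al\be}\bar f^A_{\ad\bd}\Xi^{\be\bd}~,\\
\delta\big(\tfrac14H_{ij}\bar B^{ij}\big)&=\hf\bar H^{ij}(\cD\e_i\Psi_j)+\hf H_{ij}(\bar\Psi^i\zeta^j)~.
\end{align}
\end{subequations}

We add the variations \eqref{pieces}, substitute $F=\FF-b-\bar b$, use \eqref{zeta} and \eqref{FE}, and integrate by parts in the last line. The result is
\begin{align}
\delta\cL\simeq{}&\e_k^\al\bar\Psi^{i\ad}({\cal M}_{\al\be\ad\bd})_i{}^k\,\Xi^{\be\bd}
+\hf\e_i^\al\big(\cD\bar H^{ij}\Psi_{j\al}-\bar H^{ij}\cD\Psi_{j\al}\big)\nonumber\\
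&+\hf H_{ij}(\bar\Psi^i\zeta^j)+Y~,\label{master}
\end{align}
where
\begin{align}
{\cal M}_{\al\be\ad\bd}={}&3(\lambda-\bar MM)\ve_{\al\be}\ve_{\ad\bd}+2(t_A+\bar P^AM)f^A_{\al\be}\ve_{\ad\bd}\nonumber\\
&-2(t_A+\bar MP^A)\ve_{\al\be}\bar f^A_{\ad\bd}-4(\delta^{AB}+\bar P^AP^B)f^A_{\al\be}\bar f^B_{\ad\bd}~,\label{calM}\\
Y={}&\Big\{M^{ij}\big[(\e_i\Psi_k)-(\e_k\Psi_i)\big]-\be^A(t_A)_k{}^j\Big\}(\Psi_j\Pi^k)\nonumber\\
&+\Big\{M^{ij}B_{jk}-\bar M_{jk}\bar B^{ji}-(b^A+\bar b^A)(t_A)_k{}^i\Big\}(\e_i\Pi^k)~.
\end{align}

For the couplings \eqref{special} we have $b^AT^A_{ij}=B_{ij}$ and $\be^AT^A_{ij}=(\e_i\Psi_j)-(\e_j\Psi_i)$. Hence $H=0$, and both braces in $Y$ vanish. Only the last term of \eqref{calM} survives. Its flavour structure is
\[
\hf f^{jk}\bar f^{jk}\e_i+f^{ij}\bar f^{jk}\e_k=\hf\bar f^{jk}\big(f^{jk}\e_i+f^{ki}\e_j+f^{ij}\e_k\big)~,
\]
which proves \eqref{main}.

\section{Classification}\label{s4}

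By a \emph{second local supersymmetry} we mean a real symmetry of \eqref{action}, with an anticommuting spinor parameter $\eta(x)$, which leaves the Goldstone fields inert and acts on the gravitini as
\begin{equation}\label{def}
\delta\Psi_i=\cD\e_i+\dots~,\qquad\e_i=\rho_i\eta+\rho'_i\bar\eta~.
\end{equation}
The omitted terms, as well as $\delta E$ and $\delta V$, contain no derivatives of $\eta$ or $\bar\eta$. No condition is put on $\delta\Omega$. All coefficients, including the matrices $\rho_i$ and $\rho'_i$, may be arbitrary local functions of $E$, $\Omega$, $\Psi$ and $V$, smooth in the bosons and polynomial in the fermions. To exclude trivial cases, we require that $\e_i$ does not vanish identically on bosonic solutions.

The supersymmetry is called \emph{regular} if $\e_i=n_i\eta$ for a constant vector $n\ne0$. The symmetries found in \cite{K,Stirling} are of this kind. In the following statements, two actions are identified if their second-order forms $\hat S$ agree after a constant unitary rotation of the gravitini.

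\noindent{\bf Statement A.} {\it The action \eqref{action} has a regular second supersymmetry if and only if it is $S_1(m)$ or $S_2(m)$. In that case it has one for every $n$.}

\noindent{\bf Statement B.} {\it Let the action \eqref{action} be $\mathsf O(\cN)$ invariant, with the vector fields in the adjoint representation. It has a second supersymmetry if and only if it is $S_\cN(m)$ with $\cN\le3$. At generic field values, the number of independent spinors $\e$ is $1$, $2$, $2$ for $\cN=1,2,3$.}

Sufficiency was established in section \ref{s3}. It remains to prove necessity.

\subsection{An algebraic criterion}

Our criterion is a pointwise version of the consistency condition of \cite{DZ}. After integration by parts, the variation under \eqref{susy} takes the form $\ri\,\delta\hat S=\int\e_i^\al\cC^i_\al$. The four-form $\cC$ consists of \eqref{master} and the contributions of $\cL_Q$ and $W$.

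A second supersymmetry differs from the real transformation \eqref{susy}, taken with the same $\e_i$, by terms without derivatives of $\eta$. Therefore $\e\,\cC-\bar\e\,\bar\cC$ is a linear combination of the undifferentiated field equations. {\it It must vanish at any point where the field equations hold.} The derivatives of the field equations need not hold at that point.

Such data are easy to describe. The Einstein and Yang-Mills equations fix the Ricci tensor and the divergence of $F$ at the point. (The antisymmetric part of the Einstein equation follows algebraically from the gravitino equation, by local Lorentz invariance.) The gravitino equation fixes $E_{\al\ad}\cD\Psi_i^\al$, and so
\begin{equation}\label{C}
\cD\Psi_i^\al=C_i^{\al\be\gamma}\Sigma_{\be\gamma}+\text{terms containing undifferentiated gravitini}~,
\end{equation}
with $C$ totally symmetric. The following quantities remain arbitrary at the point: $E$, $V$, $\Psi$, $f$, $C$, and the symmetrised derivative $s_{ab}=\cD_{(a}\Psi_{b)}$. We will thus be dealing with polynomial identities in these variables. In such identities a variable and its conjugate may be treated as independent.

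Two simple facts will be used.

(a) {\it Let $w$ be a three-form that is cubic in the frame components of $\Psi$ and $\bar\Psi$, with constant coefficients. If $\cD w$ does not contain $s$ or $\bar s$, then $w$ is an exterior polynomial in $\Psi$ and $\bar\Psi$.} Let $K,L,N$ label the spinor and flavour components of $\Psi$ and $\bar\Psi$. The vector dual to $w$ is $w^{abcd}_{KLN}\Psi^K_b\Psi^L_c\Psi^N_d$, with a coefficient antisymmetric in the three index pairs. The absence of $s$ makes the coefficient antisymmetric in $ab$, and hence also in $ac$ and in $ad$. It is then proportional to $\ve^{abcd}$.

(b) {\it If ${\cal A}_\al$ is a quadratic exterior polynomial in $\Psi$ and $\bar\Psi$, and ${\cal A}_\al C^{\al\be\gamma}\Sigma_{\be\gamma}=0$ for all $C$, then ${\cal A}_\al=0$.} Indeed, the four-forms $\Psi^K\Psi^L\Sigma_{\be\gamma}$ with $K\le L$ and $\be\le\gamma$ are linearly independent polynomials. Each coefficient $a_\al$ of ${\cal A}_\al$ thus obeys $a_\al C^{\al\be\gamma}=0$ for all $C$. The conjugate statement holds as well.

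Together, (a) and (b) show that $w=0$ if $\cD w$ is free of $s$, $C$ and their conjugates.

\subsection{Regular supersymmetry}

We now prove Statement A. By a unitary rotation and a rescaling of $\eta$, take $n=(1,0,\dots,0)$. Indices $I,J$ run from $2$ to $\cN$. The criterion says that $n_i\cC^i$ vanishes, and we choose $V=0$ at the point.

{\it Terms linear in the fermions.} First set $\Psi=0$ at the point. The only surviving term comes from $\cL_Q$:
\begin{equation}\label{QC}
Q^{Aij}\e_i^\al\,\FF^A_+\,C_{j\al\be\gamma}\Sigma^{\be\gamma}~.
\end{equation}
Hence $Q^An=0$. The remaining linear contribution of $\cL_Q$ is $-\bar Q^A_{ij}\FF^A_-(\bar\Psi^i\zeta^j)$, which has terms of order $\bar f$ and $\bar f\bar f$ only. The terms of order $1$, $f$ and $f\bar f$ in \eqref{calM} therefore give
\begin{equation}\label{lin}
\bar MMn=\lambda n~,\qquad t_An=-\bar P^AMn~,\qquad\bar P^AP^Bn=-\delta^{AB}n~.
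\end{equation}
At order $\bar f\bar f$ one finds $(\bar Q^AP^Bn)\,\bar f^B\bar f^A=0$, where $\bar f^B\bar f^A$ is a product of arbitrary traceless $2\times2$ matrices. Taking one non-zero $\bar f^A$ isolates the term $A=B$. Taking a raising and a lowering matrix separates the terms $AB$ and $BA$. Thus
\begin{equation}\label{QP}
\bar Q^AP^Bn=0~.
\end{equation}

{\it Cubic terms with a derivative.} Let $\bar h^j=\bar H^{1j}$, and define the three-form $w_\al=\ri\,\partial W/\partial\Psi_1^\al$. The cubic terms containing $s$, $C$ or their conjugates are those in
\begin{equation}\label{cubic}
\e_1^\al\Big\{\hf\cD\bar h^j\Psi_{j\al}-\hf\bar h^j\cD\Psi_{j\al}+\cD w_\al\Big\}+\hf Q^{Aij}B_{ij}u^A_+~.
\end{equation}
The term $\bar Q\bar Bu_-$ does not contribute, because the $C$-dependent part of $u$ is self-dual.

The variables $s$ and $\bar s$ occur only in $\cD w$. By (a), $w$ is an exterior polynomial. Applying (b) to the terms with $\bar C$ gives $w_\al=-\hf\bar h^j\Psi_{j\al}+w'_\al$, where $w'$ does not involve $\bar\Psi$. The terms of type $\bar\Psi\bar\Psi C$ then reduce to those in $-\bar h^j\cD\Psi_{j\al}$, and (b) gives $\bar h^j=0$. Explicitly,
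\begin{equation}\label{span}
\bar B^{1J}=\bar b^A\,v^{AJ}~,\qquad v^{AJ}:=P^{A1J}~.
\end{equation}

The $\cN-1$ forms $\bar B^{1J}$ are linearly independent, so $\dim\mathfrak g\ge\cN-1$. On the other hand, the last relation in \eqref{lin} says that the vectors $v^A\in{\mathbb C}^{\cN-1}$ are orthonormal. Hence $\dim\mathfrak g=\cN-1$, and a $\mathsf U(\cN-1)$ rotation gives $v^{AJ}=\delta^{AJ}$. Equation \eqref{span} becomes $b^J=B_{1J}$, so that
\begin{equation}
H_{1J}=0~,\qquad H_{IJ}=B_{IJ}~.
\end{equation}
Now \eqref{QP} states that $\bar Q^A_{iJ}=0$, and antisymmetry gives $Q=0$. Applying (b) to \eqref{cubic} once more gives $w'=0$. Thus $W$ does not depend on $\Psi_1$. Being real, it does not depend on $\bar\Psi^1$ either.

{\it Higher terms without derivatives.} All derivative terms have now disappeared from $n_i\cC^i$. The only term of fifth order in the fermions is $\ri\,\e_1^\al\bar\Psi^{1\ad}\,\partial W/\partial E^{\al\ad}$, the derivative being taken at fixed one-forms $\Psi$. Since $W$ does not contain $\bar\Psi^1$, it follows that $W$ is independent of $E$.

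The cubic terms linear in $\bar f$ are the variation of
\begin{equation}
Z=\tfrac14B_{IJ}\bar B^{IJ}+\ri W\qquad\text{under}\qquad
\delta\bar\Psi^J_\ad=2\e_1^\al\bar f^J_{\ad\bd}E_\al{}^\bd~.
\end{equation}
For one value of $J$ choose $\bar f^J_{\ad\bd}=r_\ad r_\bd$, and take $\e_1$ along the conjugate of $r$. The shift is then $r_\ad$ times a real null one-form. By varying $E$, on which $Z$ does not depend, this one-form can be made any non-zero real one-form. Such shifts span all directions, and so $Z$ is independent of $\bar\Psi$. But
\begin{equation}\label{reality}
Z+\bar Z=\hf B_{IJ}\bar B^{IJ}~.
\end{equation}
The left-hand side has only terms $\Psi^4$ and $\bar\Psi^4$, while the right-hand side is of type $\Psi^2\bar\Psi^2$. Both must vanish. This means that $\cN\le2$ and $W=0$.\footnote{The obstruction is one of reality. For any $\cN$, take $M=t_A=\lambda=Q=0$, $b^J=B_{1J}$ and $\ri W=-\frac14B_{IJ}\bar B^{IJ}$. By \eqref{master}, the resulting complex action is exactly invariant under \eqref{susy} with $\e_i=n_i\eta$.}

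{\it The masses.} For $\cN=1$ we have $\mathfrak g=0$ and $\lambda=|M|^2$, and a phase rotation makes $M$ real.

For $\cN=2$ there is one vector field, and $P=T$ with $T_{12}=1$. Invariance of $P$ requires $t\in\mathfrak{su}(2)$. Since $Q=0$, the terms of order $\bar f$ give $tn=-\bar MTn$. Comparison with $tn=-TMn$ shows that $M^{22}=\overline{M^{11}}$ and that $M^{12}$ is imaginary. Thus $-TM\in\mathfrak{su}(2)$. Two elements of $\mathfrak{su}(2)$ that agree on $n$ are equal, so $t=-TM$. An $\mathsf{SU}(2)$ rotation preserves $P$ and brings $t$ to the form $-mT$. Then $M=m{\bf 1}$, and \eqref{lin} gives $\lambda=m^2$. This proves Statement A.

\subsection{Field-dependent parameters}

We turn to Statement B. The $\mathsf O(\cN)$-invariant couplings are
\begin{equation}
M=m{\bf 1}~,\qquad P^A=pT^A~,\qquad Q^A=qT^A~,\qquad t_A=-gT^A~,
\end{equation}
with $m,p,q$ complex and $g$ real. Expand $\rho$ and $\rho'$ in powers of the fermions. By assumption, for all $f$ in some open set the leading term supplies a pair $(\e,\bar\e)$, with $\e\ne0$, that annihilates the terms of $\cC$ and $\bar\cC$ linear in the fermions. Here $\e$ and $\bar\e$ are the coefficients of one component of $\eta$ or $\bar\eta$, and need not be conjugate to each other. A matrix that depends analytically on $f$ and has a kernel on an open set has a kernel everywhere. We may therefore test the conditions on any convenient $f$.

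For $\cN=1$, equation \eqref{calM} gives $\lambda=|m|^2$ at once. For $\cN\ge2$, let $f_0^{ij}$ be block diagonal in flavour. It consists of $2\times2$ blocks $f^{12}=\phi$ with $\det\phi\neq0$ and, if $\cN$ is odd, one $3\times3$ block whose $f_k$ are the Pauli matrices.

The term \eqref{QC} requires $q\,f^{ij}_{(\be\gamma}\e_{\al)i}=0$. Regard $f^{ij}$ and $\e_i$ as binary forms of degrees two and one, and take $f=f_0$. If $q\neq0$, the $2\times2$ blocks force the corresponding $\e_i$ to vanish. The $3\times3$ block gives $f_j\e_k=f_k\e_j$. The $f_k$ have no common factor, so $\e_k$ is a polynomial multiple of $f_k$, and it vanishes by degree. Hence $q=0$.

The remaining linear condition is $\e_k^\al({\cal M}_{\al\be\ad\bd})_i{}^k=0$. Its part antisymmetric in $\ad\bd$ reads
\begin{equation}
\Big\{3(\lambda-|m|^2)\,\delta_{ik}\ve_{\al\be}+2(\bar pm-g)f^{ik}_{\al\be}\Big\}\e_k^\al=0~.
\end{equation}
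Setting $f=0$ gives $\lambda=|m|^2$. The $2\cN\times2\cN$ matrix $f_0$ is invertible: its $3\times3$ flavour block is the spin-orbit operator for spins $1$ and $\frac12$, whose eigenvalues are proportional to $1$ and $-2$. Hence $g=\bar pm$. Since $g$ is real, the third term of \eqref{calM} vanishes too.

In the last term of \eqref{calM}, take $f^{ij}=J^{ij}\phi$ with $J$ real and antisymmetric. The matrix $\hf J^{jk}J^{jk}{\bf 1}+|p|^2J^2$ must be singular for every $J$. Let $\pm\ri\mu_a$, $a=1,\dots,\lfloor\cN/2\rfloor$, be the paired eigenvalues of $J$. The eigenvalues of our matrix are $\sum_b\mu_b^2-|p|^2\mu_a^2$, together with $\sum_b\mu_b^2$ for odd $\cN$. One of them vanishes identically only if $\lfloor\cN/2\rfloor=1$ and $|p|=1$. Thus $\cN\le3$, and a phase rotation gives $p=1$ and $m=g$. All couplings except possibly $W$ now agree with \eqref{special}. For $\cN=3$, equation \eqref{three} shows that $f_l\e_l=0$ is necessary, which gives the stated number of spinors.

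It remains to prove that $W=0$. For $\cN\le2$, only $W$ contributes to $\cC$. By (a) and (b), the criterion at cubic order gives
\begin{equation}\label{shift}
\e_i^\al\frac{\partial W}{\partial\Psi_i^\al}+\bar\e^{i\ad}\frac{\partial W}{\partial\bar\Psi^{i\ad}}=0
\end{equation}
for some non-zero pair $(\e,\bar\e)$. The pairs obeying \eqref{shift} form a subspace invariant under the Lorentz group and $\mathsf O(\cN)$. The representations carried by $\e$ and $\bar\e$ are irreducible and inequivalent, so this subspace contains one of them. Then $W$ is independent of $\Psi$ or of $\bar\Psi$. Since it is real, it vanishes.

For $\cN=3$, the fermion bilinears in $\rho$ and $\rho'$ also contribute at cubic order, multiplied by the linear term \eqref{three}. We remove this contribution by restricting the undifferentiated gravitini to the subspace
\begin{equation}\label{constraint}
\bar\Psi^{i\ad}\bar f_{i\,\ad\bd}\,\Xi^{\be\bd}=0
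\end{equation}
and its conjugate. For $f$ in an open set there is then a non-zero pair $(\e,\bar\e)$, obeying $f_l\e_l=0$ and $\bar f_l\bar\e^l=0$, such that the variation of $W$ is free of $s$, $C$ and their conjugates on this subspace.

Both the allowed pairs and the subspaces \eqref{constraint} form real-analytic vector bundles over the connected set $\Delta\ne0$. Such a pair therefore exists at every point of that set. Take $f_1=f_2=0$ and $\det f_3\ne0$. Then $\e_3=\bar\e^3=0$, and \eqref{constraint} holds when $\Psi_3=0$. The preceding paragraph for $\cN=2$ now applies and gives $W|_{\Psi_3=0}=0$. Finally, the flavour dependence of an $\mathsf O(3)$-invariant quartic is given by $\delta_{ij}\delta_{kl}$, $\delta_{ik}\delta_{jl}$ and $\delta_{il}\delta_{jk}$. These tensors stay linearly independent when the indices take two values. Hence $W=0$, and Statement B is proved.

\section{$\cN=3$ supergravity in a unitary gauge}

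We now explain the origin of the symmetry \eqref{param}. We use the following properties of pure $\cN=3$ supergravity, ungauged \cite{F,FSZ} or with gauge group $\mathsf{SO}(3)$ \cite{FD}. Besides the vierbein, three gravitini and three vector fields, it contains one spinor $\chi$. At $\chi=0$ its action is $\mathsf O(3)$ invariant and has the form $\hat S$ of section \ref{s2}. In its supersymmetry transformations the parameters are differentiated only in $\delta\Psi_i=\cD\e_i+\dots$, and
\begin{equation}\label{chi}
\delta\chi=\kappa\,f_l\e_l+O(\chi)~,
\end{equation}
where $\kappa$ is a non-zero constant.

The transformations with $f_l\e_l=0$ preserve the condition $\chi=0$. They are therefore second supersymmetries of the action evaluated at $\chi=0$. By Statement B, this action is $\hat S_3(m)$, including its four-fermion terms.

Now suppose that $\Delta\ne0$. The choice $\e_l=f_l\theta$ gives $\delta\chi=\kappa\Delta\,\theta+O(\chi)$. So $\chi$ is shifted algebraically, and it can be gauged away order by order in the fermions. It is the Goldstino of the supersymmetry broken by the field strengths. No field equation is lost in this gauge. Indeed, when $\chi=0$ and the other equations hold, invariance under \eqref{chi} implies that $\Delta$ times the equation of $\chi$ vanishes. Within $S_3$, this equation reappears as the constraint \eqref{constraint}, which follows from \eqref{three} on shell.

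We conclude that, on the open set $\Delta\ne0$, the Volkov-Soroka action $S_3(m)$ is classically equivalent to $\cN=3$ supergravity. The symmetries \eqref{param} are the two supersymmetries that survive in the gauge $\chi=0$.

\section{Conclusion}

We have shown that the second supersymmetry of \cite{K} is one entry in a short and complete list. With regular parameters, the list consists of pure $\cN=1$ and $\cN=2$ supergravity, in their Poincar\'e and anti-de Sitter versions. For all other actions of the form \eqref{action}, no regular supersymmetry is left once the Goldstini are gauged away. In particular, these actions cannot describe a partial breaking in which a regular supersymmetry survives. With field-dependent parameters, the $\mathsf O(\cN)$ theory has exactly one further entry, $\cN=3$ supergravity in the gauge $\chi=0$.

These results have definite limits. The $\cN=3$ equivalence is established only for $\Delta\neq0$, which excludes the maximally symmetric vacuum. We have not considered higher-derivative actions, indefinite kinetic terms, or transformations with more derivatives of the parameter than in \eqref{def}. For field-dependent parameters we have assumed $\mathsf O(\cN)$ invariance. The identity \eqref{master} holds without that assumption, and it would be interesting to see whether it admits other solutions.

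\appendix
\section{Spinor-valued differential forms}

The parity of a form is the sum of its degree and its Grassmann parity. Thus $E$, $\Omega$, $V$, $\Theta$, $\e$ and $\cD\Psi$ are odd, while $\Psi$ and $\cD\e$ are even. The exterior derivative is odd and acts from the left. Complex conjugation preserves the order of factors, and $E^{\al\ad}$ is Hermitian.\footnote{These conventions differ from those of \cite{K} by signs, factors of $\ri$ and normalisations.}

Spinor indices are raised and lowered by $\chi^\al=\ve^{\al\be}\chi_\be$ and $\chi_\al=\ve_{\al\be}\chi^\be$, with $\ve^{12}=\ve_{21}=1$, and likewise for dotted indices. We write $(\bar\chi\bar\chi')=\bar\chi^\ad\bar\chi'_\ad$. The covariant derivative is
\begin{equation}
\cD\chi_i^\al=\rd\chi_i^\al+\Omega^\al{}_\be\chi_i^\be+V^A(t_A\chi)_i^\al~,\qquad
\cD\cD\chi_i^\al=R^\al{}_\be\chi_i^\be+F^A(t_A\chi)^\al_i~.
\end{equation}

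The symmetric two-forms $\Sigma^{\al\be}=E^{\al\ad}E^\be{}_\ad$ and $\bar\Sigma^{\ad\bd}=E^{\al\ad}E_\al{}^\bd$ obey
\begin{equation}
E^{\be\bd}E_{\al\ad}=\hf\big(\delta^\bd_\ad\Sigma^\be{}_\al+\delta^\be_\al\bar\Sigma^\bd{}_\ad\big)~,\qquad\Sigma^{\al\be}\bar\Sigma^{\ad\bd}=0~.
\end{equation}
A basis of three-forms is given by the anti-Hermitian matrix
\begin{equation}\label{Xi}
\Xi_{\al\ad}=-\tfrac13\Sigma_{\al\be}E^\be{}_\ad=\tfrac13\bar\Sigma_{\ad\bd}E_\al{}^\bd~.
\end{equation}
The product $\Sigma^{(\al\be}E^{\gamma)\ad}$ vanishes, and therefore
\begin{equation}
\Sigma_{\al\be}E^\gamma{}_\ad=-\delta^\gamma_\al\Xi_{\be\ad}-\delta^\gamma_\be\Xi_{\al\ad}~,\qquad
\bar\Sigma_{\ad\bd}E_\al{}^{\dot\gamma}=\delta^{\dot\gamma}_\ad\Xi_{\al\bd}+\delta^{\dot\gamma}_\bd\Xi_{\al\ad}~.
\end{equation}
In particular,
\begin{equation}\label{FE}
\FF_+E_{\al\ad}=2f_{\al\be}\Xi^\be{}_\ad~,\qquad\FF_-E_{\al\ad}=-2\bar f_{\ad\bd}\Xi_\al{}^\bd~.
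\end{equation}

\end{document}
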